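\documentclass{article}
\usepackage{amsmath,amssymb}
\def\n{\noindent}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof of Serre's theorem on zeros of characters}

\bigskip

\n {\bf Introduction}

\medskip

The purpose of \S\S\,1--2 is to give a short proof of Serre's extension of a theorem of Burnside: {\it an irreducible character of degree $>1$ of a linear algebraic group in characteristic $0$, or of a compact Lie group, has a zero of finite order.}

This was announced in [Se 04] and proved in [Se 25], th.~1.3 and th.~3.2. That proof first reduces to an almost simple, simply connected group. The reduction uses the Borel--Serre theorem that some finite subgroup meets every component, the theorems of Jordan and of Burnside on finite groups (in separate cases), and the decomposition of a reductive group up to isogeny. The character is then factored along the torus of a principal $\SL_2$, by means of the dual root system. Compact groups are reached afterwards, by complexification.

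We replace these steps by one alternative. Let $V$ be the representation, and $G^0$ the identity component of the group $G$. If $V$ is reducible under $G^0$, then {\it the character vanishes on a whole component of $G$} (prop.~1.6). This follows from Burnside's comparison of arithmetic and geometric means, applied once, to the action of $G/G^0$ on $\End_{G^0}(V)$. If $V$ is irreducible under $G^0$, we write down an element of finite order at which {\it the terms of Weyl's numerator cancel in pairs} (prop.~2.4). Apart from basic facts on groups, roots and weights, the only theorem quoted is Weyl's character formula, which [Se 25] also uses. Algebraic and compact groups are treated together, and the case of finite groups is proved along the way.

The ingredients have antecedents. For finite groups, prop.~1.6 is a theorem of Navarro ([Na 01], th.~A). The averages over cosets that lie behind our proof of it occur in [Ro 75] and [BJM 24], \S\,3, and its last step is the argument of Burnside [Bu 03] in the form given by Zhmud [Zh 95]. In prop.~2.4, the idea of using a largest root to make Weyl's numerator vanish, but not the denominator, is Serre's ([Se 25], \S\,2.14); the cancellation in pairs is familiar from the theory of fusion rules, cf.~[Wa 90]. We believe that, for compact groups, the existence of a zero of unspecified order goes back to Gallagher [Ga 65], but we have not been able to consult that paper.

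A complement, not needed for the main proof, occupies \S\,3. It extends Deligne's theorem on zeros of prime power order from connected groups to all groups whose identity component has non-commutative image in $\GL(V)$.

\bigskip

\n {\bf \S\,1. Statement of the theorem; the components of the group.}

\medskip

\n {\bf 1.1. Conventions and statement.}

\smallskip

We work in either of two settings:

\smallskip

(a) $k$ is an algebraically closed field of characteristic $0$; groups are linear algebraic groups over $k$, identified with their $k$-points and given the Zariski topology; homomorphisms and representations are algebraic.

(b) $k=\C$; groups are compact real Lie groups; homomorphisms and representations are continuous.

\smallskip

\n In each setting, a closed subgroup of a group $G$, or the image of $G$ in a representation, is a group of the same kind, and $G/G^0$ is finite. Representations, also called $G$-modules, have finite dimension over $k$.

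\medskip

\n {\bf Theorem 1.2} (Serre). {\it Let $G$ be as in {\rm (a)} or {\rm (b)}, and let $\chi$ be the character of a simple $G$-module $V$ with $\dim V>1$. Then $\chi$ vanishes at some element of $G$ of finite order.}

\smallskip

The proof is completed in \S\,2.5.

\smallskip

\n {\it Remark.} If $G$ is any compact group, its image in a continuous complex representation is a compact Lie group, by the closed subgroup theorem. So its irreducible characters of degree $>1$ have zeros. This is the remaining assertion of [Se 25], th.~3.2.

\medskip

\n {\bf 1.3. Lifting elements of finite order.}

\smallskip

\n {\bf Lemma 1.4.} {\it Let $\pi:G\to G'$ be a homomorphism, and let $g\in G$ be such that $\pi(g)$ has finite order. Then $\pi(g)=\pi(g_1)$ for some $g_1\in G$ of finite order.}

\smallskip

\n {\it Proof.} Let $D$ be the closure of the subgroup generated by $g$. It is commutative, and $\pi(D)$ is finite, so $\pi(D^0)=1$. Put $n=(D:D^0)$. The endomorphism $d\mapsto d^n$ of the connected group $D^0$ has bijective differential, hence is surjective. So $g^n=d^n$ for some $d\in D^0$, and we take $g_1=gd^{-1}$.

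\medskip

\n {\bf 1.5. Vanishing on a coset.}

\smallskip

The next statement involves no topology.

\smallskip

\n {\bf Proposition 1.6.} {\it Let $H$ be a normal subgroup of finite index of an abstract group $G$, and let $\chi$ be the character of a simple $G$-module $V$. If $V$ is not simple under $H$, then $\chi$ vanishes identically on some coset of $H$.}

\smallskip

\n {\it Proof.} Put $\Gamma=G/H$ and $n=|\Gamma|$. The group $\Gamma$ acts by conjugation on $E=\End_H(V)$; let $f$ be the character of this action. Its values lie in the subfield $K$ of $k$ generated by the $n$-th roots of unity, which we identify with a subfield of $\C$. The $H$-module $V$ is semisimple, being the sum of the $G$-translates of a simple submodule. It is not simple, so $f(1)=\dim E>1$. On the other hand, the mean of $f$ over $\Gamma$ is $\dim\End_G(V)=1$, by Schur's lemma.

\smallskip

Write the $H$-isotypic components of $V$ as $V_i=M_i\otimes U_i$, where $H$ acts trivially on $M_i$ and irreducibly on $U_i$. Then $E=\prod_i\End(M_i)$. An element $g\in G$ permutes the $V_i$, and permutes the factors $\End(M_i)$ in the same way. Only the set $I$ of indices fixed by $g$ contributes to the traces of $g$ on $V$ and on $E$.

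For $i\in I$, the automorphism of the matrix algebra $\End(M_i)$ defined by $g$ is conjugation by some $a_i\in\GL(M_i)$. As $g^n\in H$, the element $a_i^n$ is a scalar; rescale $a_i$ so that $a_i^n=1$. On $V_i$, the operator $(a_i^{-1}\otimes1)g$ commutes with $\End(M_i)\otimes1$, so $g$ acts as $a_i\otimes b_i$ for some $b_i\in\GL(U_i)$. Hence
$$\chi(g)=\sum_{i\in I}\tr(a_i)\tr(b_i),\qquad f(gH)=\sum_{i\in I}\tr(a_i)\tr(a_i^{-1})=\sum_{i\in I}|\tr(a_i)|^2.$$
Thus $f\geqslant0$, and $f(gH)=0$ implies $\chi(g)=0$. It remains to find a zero of $f$.

\smallskip

Let $P=\prod_{\gamma\in\Gamma}f(\gamma)$. An automorphism of $K$ raises the $n$-th roots of unity to some power $j$ prime to $n$, and so sends $f(\gamma)$ to $f(\gamma^j)$. Since $\gamma\mapsto\gamma^j$ is a permutation of $\Gamma$, the algebraic integer $P$ belongs to $\Z$. The numbers $f(\gamma)$ are $\geqslant0$, have mean $1$, and are not all equal to $1$. The inequality of the arithmetic and geometric means gives $0\leqslant P<1$. Therefore $P=0$.

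\smallskip

\n {\it Remark.} When $G$ is a compact Lie group and $H=G^0$, the two middle paragraphs may be replaced by the formula $f(gH)=\int_H|\chi(gh)|^2\,dh$, where $dh$ has mass $1$. It holds because averaging over $H$ projects $\End(V)$ onto $E$.

\bigskip

\n {\bf \S\,2. Connected groups, and end of the proof of theorem 1.2.}

\medskip

\n {\bf 2.1. Review of Weyl's formula.}

\smallskip

Let $G$ be a connected group with a faithful semisimple module $V$. In setting (a), $G$ is reductive: the fixed vectors of its unipotent radical form a non-zero submodule of each simple summand of $V$, so this radical acts trivially.

Let $T$ be a maximal torus, $X$ its character group, and $W$ the Weyl group, with sign character $\varepsilon$. We write $x^\nu$ for the value of $\nu\in X$ at $x\in T$. Every homomorphism from $X$ to the roots of unity of $k$ has the form $\nu\mapsto x^\nu$ for a unique $x\in T$. The weights of $V$ are permuted by $W$, and they generate $X$ because $V$ is faithful.

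Choose a system of positive roots, and let $\rho$ be their half-sum. By averaging and rescaling, choose a positive definite $W$-invariant scalar product on $X\otimes\Q$ which takes integer values on $X+\Z\rho$. The reflection attached to a root $\alpha$ is
$$s_\alpha(\nu)=\nu-\frac{2(\nu,\alpha)}{(\alpha,\alpha)}\,\alpha.$$
The number $2(\rho,\alpha)/(\alpha,\alpha)$ is an integer, and it is $>0$ when $\alpha>0$ ([Bo 68], VI.1.10).

If $V$ is simple, it has a highest weight $\lambda$: every weight is $\lambda$ minus a sum of positive roots. Put $\mu=\lambda+\rho$. Weyl's formula for the character $\chi$ of $V$ reads
$$\chi(x)\prod_{\alpha>0}(1-x^{-\alpha})=\sum_{w\in W}\varepsilon(w)\,x^{w\mu-\rho}\qquad\text{for all }x\in T.\leqno(2.2)$$
See [Ja 03], II.5.10--5.11, for setting (a), and [Bo 82], \S\,7.4, for setting (b). All the exponents in (2.2) lie in $X$, whether or not $\rho$ does.

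\medskip

\n {\bf 2.3. Construction of a zero.}

\smallskip

\n {\bf Proposition 2.4.} {\it If $G$ is connected, and $V$ is a faithful simple $G$-module of dimension $>1$, then its character $\chi$ has a zero of finite order.}

\smallskip

\n {\it Proof.} As $G$ is not commutative, it has roots. Choose a root $\beta$ for which $(\rho,\beta)$ is largest. For $\alpha>0$, the inequality $(\rho,s_\alpha\beta)\leqslant(\rho,\beta)$ gives $(\alpha,\beta)\geqslant0$. So $(\lambda,\beta)$ is the largest of the numbers $(\nu,\beta)$, where $\nu$ runs over the weights of $V$. These numbers are not all $0$, since the weights generate $X$, and $s_\beta$ changes their signs. Hence $(\lambda,\beta)>0$, and the integer $m=(\mu,\beta)$ satisfies
$$0<(\rho,\alpha)\leqslant(\rho,\beta)<m\qquad\text{for all }\alpha>0.$$

Let $\zeta$ be a primitive $m$-th root of unity, and define $x\in T$ by
$$x^\nu=\zeta^{(\rho,\nu)}\qquad(\nu\in X).$$
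Then $x^m=1$, and the inequalities above show that $\prod_{\alpha>0}(1-x^{-\alpha})\neq0$. For every $w\in W$, we have
$$(\rho,\,w\mu-ws_\beta\mu)=\frac{2(\mu,\beta)}{(\beta,\beta)}\,(\rho,w\beta)=m\cdot\frac{2(\rho,w\beta)}{(w\beta,w\beta)}\ \in\ m\Z.$$
So, on the right of (2.2), the terms of index $w$ and $ws_\beta$ cancel. The sum is $0$, and $\chi(x)=0$.

\medskip

\n {\bf 2.5. End of the proof of theorem 1.2.}

\smallskip

If $V$ is not simple under $G^0$, prop.~1.6 gives a coset of $G^0$ on which $\chi$ vanishes. By lemma~1.4, applied to $G\to G/G^0$, this coset contains an element of finite order.

If $V$ is simple under $G^0$, prop.~2.4 gives an element of finite order and trace $0$ in the image of $G^0$ in $\GL(V)$. By lemma~1.4, it lifts to an element of finite order of $G^0$. This proves the theorem.

\medskip

\n {\bf 2.6. Example.}

\smallskip

Take the adjoint representation of a group of type ${\sf G}_2$, with $(\alpha,\alpha)=2$ for the short roots. The numbers $(\rho,\alpha)$, for $\alpha>0$, are $1,3,4,5,6,9$. Here $\lambda=\beta$ and $m=6+9=15$, so prop.~2.4 gives a zero of order $15$. In [Se 25] this zero is found in \S\,7, from a factorization pointed out by Deligne. It does not come from a principal $\SL_2$, which yields only the orders $7$ and $8$ ({\it loc.~cit.}, \S\,2.10). For an almost simple group with only one root length, on the other hand, our $x$ is essentially the element used by Serre.

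\bigskip

\n {\bf \S\,3. Zeros of prime power order.}

\medskip

Return to the situation of th.~1.2. The simple $G^0$-submodules of $V$ all have the same dimension $d$. We have $d>1$ exactly when the image of $G^0$ in $\GL(V)$ is not commutative.

\medskip

\n {\bf Theorem 3.1.} {\it For each prime $p$ dividing $d$, the character $\chi$ vanishes at an element of $G^0$ whose order is a power of $p$.}

\smallskip

\n {\it Proof.} We may replace $G$ by its image in $\GL(V)$: to lift an element of $p$-power order, apply lemma~1.4 to $G^0$ and take the $p$-part of the lift. We then use the notation of \S\,2.1 for $G^0$. The normalizer of $T$ in $G$ acts on $X$ through a finite group, and we choose the scalar product invariant under that group. Define a cocharacter $y$ of $T$ by $y(t)^\nu=t^{(\rho,\nu)}$.

Let $N$ be the subgroup of $G$ which normalizes $T$ and preserves the set of positive roots. It fixes $\rho$, hence centralizes every $y(t)$. We have $G=NG^0$, because maximal tori are conjugate under $G^0$ and positive systems are conjugate under $W$. So, if $U$ is a simple $G^0$-submodule, $V$ is a direct sum of translates of $U$ by elements of $N$. It follows that
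$$\chi(y(t))=\frac{\dim V}{d}\,F(t),\qquad\text{where }F(t)=\tr(y(t)|U)\in\Z[t,t^{-1}].$$

Let $\lambda$ be the highest weight of $U$, and $\mu=\lambda+\rho$. Apply (2.2) to $U$ at $y(t)$, and to the trivial module at the element $\nu\mapsto t^{(\mu,\nu)}$ of $T$. Since $(\rho,w\mu)=(\mu,w^{-1}\rho)$, the two sums over $W$ differ only by the factor $t^{(\rho,\lambda)}$. Thus
$$F(t)\prod_{\alpha>0}\bigl(1-t^{-(\rho,\alpha)}\bigr)=t^{(\rho,\lambda)}\prod_{\alpha>0}\bigl(1-t^{-(\mu,\alpha)}\bigr).$$
[This is the computation behind Weyl's dimension formula; compare [Se 25], th.~2.8 and cor.~2.9.]

Therefore $F$ is a power of $t$ times a product of cyclotomic polynomials $\Phi_n$. As $F(1)=d\neq0$, all the indices $n$ are $>1$. For such $n$, the value $\Phi_n(1)$ is $\ell$ if $n$ is a power of a prime $\ell$, and is $1$ otherwise. Since $p$ divides $F(1)$, one of the indices $n$ is a power of $p$. If $\zeta$ is a root of that $\Phi_n$, then $y(\zeta)^n=1$ and $\chi(y(\zeta))=0$.

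\smallskip

\n {\it Remark.} For connected $G$, this is what Deligne's proof of [Se 25], th.~2.16, gives. Question 4.10 of [Se 25] asks for a zero of prime power order for any compact Lie group, and the argument outlined there relies on the classification of finite simple groups. Th.~3.1 answers it without the classification whenever $d>1$. It says nothing about the case $d=1$, which includes all finite groups.

\bigskip

\centerline{\bf References}

\medskip

\n [BJM 24] T. Breuer, M. Joswig \& G. Malle, {\it Zeros of $S$-characters}, arXiv 2408.16785.

\n [Bo 68] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, chap.~4--6, Hermann, Paris, 1968.

\n [Bo 82] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, chap.~9, Masson, Paris, 1982.

\n [Bu 03] W. Burnside, {\it On an arithmetical theorem connected with roots of unity and its application to group characteristics}, Proc. London Math. Soc. (2) {\bf 1} (1903), 112--116.

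\n [Ga 65] P.X. Gallagher, {\it Zeros of group characters}, Math. Z. {\bf 87} (1965), 363--364.

\n [Ja 03] J.C. Jantzen, {\it Representations of Algebraic Groups}, second edition, Math. Surveys and Monographs {\bf 107}, A.M.S., 2003.

\n [Na 01] G. Navarro, {\it Irreducible restriction and zeros of characters}, Proc. Amer. Math. Soc. {\bf 129} (2001), 1643--1645.

\n [Ro 75] R.L. Roth, {\it On restricting irreducible characters to normal subgroups}, Pacific J. Math. {\bf 59} (1975), 229--235.

\n [Se 04] J-P. Serre, {\it On the values of the characters of compact Lie groups}, Oberwolfach Reports {\bf 1} (2004), 666--667.

\n [Se 25] J-P. Serre, {\it Z\'eros de caract\`eres}, Enseign. Math. (2) {\bf 71} (2025), 433--457; arXiv 2312.17551, whose numbering we follow.

\n [Wa 90] M.A. Walton, {\it Fusion rules in Wess--Zumino--Witten models}, Nuclear Phys. B {\bf 340} (1990), 777--790.

\n [Zh 95] E.M. Zhmud, {\it On one type of nonnegative generalized characters of a finite group}, Ukrainian Math. J. {\bf 47} (1995), 1526--1540.

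\end{document}
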